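# On the first integrals of discrete models of threads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all first integrals, polynomial in the momenta, of planar chains of rods and point masses moving by inertia. The chain may be open or closed and may have fixed points. If its shape has at least two degrees of freedom, then for all masses and lengths every such integral, even a local one, is a polynomial in the energy and the Noetherian integrals. Hence a free planar thread is analytically integrable only in the obvious cases, and no potential or gyroscopic forces make the other threads integrable in polynomials. We also prove the non-integrability of spatial threads with at least six rods, or four if the thread is open.

**Keywords:** Inextensible thread · Non-integrability · Polynomial integral · Planar linkage · Branching of solutions

## 1 Introduction

The motion of an inextensible thread is an old subject of mechanics [2]. Its simplest finite-dimensional model is a broken line with vertices $x_0,\dots,x_n$, massless rods of lengths $l_j=|x_j-x_{j-1}|$, and a positive mass at each moving vertex. There is no friction, and self-intersections are allowed. Following Kozlov and Polekhin [1], we distinguish five models:

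- (*i*) $x_0$ and $x_n$ are fixed at a distance $l>0$;
- (*ii*) $x_0=x_n$ is fixed;
- (*iii*) $x_0=x_n$ moves;
- (*iv*) only $x_0$ is fixed (the $n$-link pendulum);
- (*v*) the thread is neither fixed nor closed.

Threads (*iv*) and (*v*) are called open. A thread is free if only the reactions act on it. In the plane, the shape has $n-2$ degrees of freedom in model (*i*), $n-3$ in (*ii*) and (*iii*), and $n-1$ in (*iv*) and (*v*).

In [1], Taimanov's theorem [3] is used to prove Liouville non-integrability of planar models (*i*)–(*iii*) when the first Betti number of the configuration space is large. For unit rods this covers non-integer $l<n-2$ and closed threads with odd $n\ge5$. The argument does not apply to taut threads, to lengths that make the configuration space singular, or to open threads, whose non-integrability is conjectured there. Spatial threads are treated only conditionally.

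Among related results, Salnikov [4] gave a computer-assisted proof of meromorphic non-integrability for a free triple pendulum with particular parameters. Differential Galois theory has been applied to other pendulums, such as the flail [5] and a double pendulum of variable length [6].

Here we describe the whole algebra of polynomial integrals for all five planar models and all parameters (Theorem 1). For a free thread this excludes even one additional analytic integral. With forces, it removes the assumption of [1] that the highest degree terms of the integrals are independent. We then prove the non-integrability of spatial threads (Theorem 2).

We continue an integral to complex configurations and send one vertex to infinity. The thread becomes a small perturbation of a shorter thread and a flat system, and the perturbation has a pole on a hypersurface. Its residues restrict the integral. The use of residues against integrability goes back to Kozlov [7] and Ziglin [8]. Our use of tangencies and inflections is suggested by the theory of algebraically integrable billiards [9–11].

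Section 2 contains auxiliary results. Planar and spatial threads are studied in Sections 3 and 4. Section 5 lists what remains open.

## 2 Auxiliary results and definitions

### 2.1 Polynomial integrals and integrability

Let $g$ be a nondegenerate analytic metric on a manifold of dimension $\nu$. Put $H=\frac12g^{ij}p_ip_j$ and $DF=\{F,H\}$. A *polynomial* means a polynomial in the momenta, or velocities, with complex coefficients depending on the position $q$.

Let $\mathcal K_{m,N}(g)$ be the space of germs of homogeneous polynomials of degree $m$ with $D^NF=0$. Let $\mathcal K(g)$ be the algebra spanned by all these spaces. The case $N=1$ gives the integrals, or Killing tensors. Larger $N$ are needed for products of metrics, as shown by Matveev and Nikolayevsky [13]. The next two lemmas are versions of known facts [12, 13].

**Lemma 1.** *An element of $\mathcal K_{m,N}$ is determined by the $(m+N-1)$-jet of its coefficients at one point. Smooth solutions of $D^NF=0$ are analytic. They continue along every complex path on which $g$ is holomorphic and nondegenerate.*

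*Proof.* The principal part of $D^N$ is $(\dot q\cdot\partial_q)^N$. The operators $\dot q\cdot\partial_q$ and $q\cdot\partial_{\dot q}$ generate $\mathfrak{sl}_2$. Forms of degree $m+N$ in $q$ and degree $m$ in $\dot q$ have weight $-N$, so $(\dot q\cdot\partial_q)^N$ is injective on them. Differentiating $D^NF=0$ $m$ times, we therefore express all derivatives of order $m+N$ of the coefficients through lower ones. Thus the jet satisfies a linear system $\partial_i\mathbf j=A_i(q)\mathbf j$, where $A_i$ are polynomials in the Christoffel symbols and their derivatives. Integration along rays proves all three claims. ∎

**Lemma 2.** *For a product metric, $\mathcal K(g_1+g_2)=\mathcal K(g_1)\otimes\mathcal K(g_2)$. For a constant metric, $\mathcal K=\mathbb C[q,\dot q]$.*

*Proof.* Write $D=D_1+D_2$, and split $F\in\mathcal K_{m,N}$ into components by the degree in the first group of momenta. The top component is killed by $D_1^N$. Hence $D_1^NF$ is a solution with fewer components, and $D_1^{N(m+1)}F=0$. The same holds for $D_2$. The first claim now follows from finite dimensionality. The second reduces to a line, where $D^N=\dot q^N\partial_q^N$. ∎

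Let $\mathcal U$ be any connected open set of real configurations. We consider two classes of systems.

1. The Hamiltonian is $H+H_{\rm gyr}+V$, where $H_{\rm gyr}$ is linear in $p$, and $H_{\rm gyr}$ and $V(q)$ are arbitrary smooth functions. The integrals are polynomials on $T^*\mathcal U$ with smooth coefficients.
2. The Hamiltonian is $H$. The integrals are analytic in a connected neighbourhood of a point $(q_0,0)$ of the zero section.

The system is *integrable* in a class if it has $\nu$ commuting integrals of that class whose differentials are independent at some point.

Call a graded space $\mathcal A=\bigoplus\mathcal A_m$ of Killing tensors *complete* if its elements commute and $\sum_{m\le M}\dim\mathcal A_m\ge cM^\nu$ for some $c>0$ and all large $M$. The following count plays the role of Ziglin's lemma [8].

**Lemma 3.** *(a) Integrability in either class gives a complete space of Killing tensors of $g$.*

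*(b) A complete space contains $\nu$ functionally independent elements.*

*Proof.* (a) Let $F=(F_1,\dots,F_\nu)$ be the integrals. The functions $\Phi(F)$ with $\deg\Phi\le j$ form a space of dimension at least $j^\nu/\nu!$. Take their highest terms in $p$ in the first class, and their lowest terms in the second. These are commuting Killing tensors spanning a space of the same dimension. It remains to see that their degrees are $O(j)$.

This is clear in the first class. In the second, Cramer's rule with a nonzero minor of $dF$ gives
$$\operatorname{ord}_p(\partial_i\Phi)(F)\ge\operatorname{ord}_p\Phi(F)-C,$$
with $C$ independent of $\Phi$. After $\deg\Phi$ suitable differentiations we reach a nonzero constant. Hence $\operatorname{ord}_p\Phi(F)\le Cj$.

(b) Suppose that the maximal number of independent elements is $r$. Near a suitable point of the phase space, all elements are functions of $r$ of them. So vanishing there to order greater than $2M$ imposes $O(M^r)$ linear conditions. For a polynomial of degree at most $M$, these conditions make the $M$-jet of the coefficients vanish, and the polynomial is zero by Lemma 1. Thus $r\ge\nu$. ∎

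### 2.2 Degeneration of a metric

**Lemma 4.** *Let $g_\varepsilon$ be a holomorphic family of nondegenerate metrics near a point. Suppose that $\dim\mathcal K_{m,N}(g_\varepsilon)=r$ for all small $\varepsilon\neq0$. Then there are $r$ holomorphic families $F_\varepsilon\in\mathcal K_{m,N}(g_\varepsilon)$ that are linearly independent for all small $\varepsilon$, including $\varepsilon=0$.*

*Proof.* Integration along rays, as in Lemma 1, assigns to each jet a polynomial that depends holomorphically on $\varepsilon$. The condition that it be a solution with this jet is a linear system on the jet, holomorphic in $\varepsilon$, of generic corank $r$. Its holomorphic solutions form a saturated submodule of rank $r$ in a free $\mathbb C\{\varepsilon\}$-module. Such a submodule is a direct summand, so its basis remains independent at $\varepsilon=0$. ∎

Let $\Omega$ be a polydisc and $\xi$ one of its coordinates. We call $\Sigma=\{\xi=0\}$ the *wall*. Let
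$$g_\varepsilon=g_0+\varepsilon^a\gamma_a+\varepsilon^{a+1}\gamma_{a+1}+\cdots$$
be holomorphic near $\{\varepsilon=0\}\times(\Omega\setminus\Sigma)$. Assume that $g_0$ is holomorphic and nondegenerate in $\Omega$, and that the $\gamma_j$ are meromorphic in $\Omega$.

Consider a geodesic $q(t)$ of $g_0$ that crosses $\Sigma$ transversally at a complex time $t_*$ and stays in $\Omega$ for $|t|\le2|t_*|$. Put
$$\eta=\dot\xi(t_*),\qquad R_j=\operatorname{Res}_{t=t_*}\gamma_j(\dot q,\dot q).$$
These are local holomorphic functions of the initial state. They commute with the Hamiltonian $H_0$ of $g_0$.

**Lemma 5.** *Let $F_\varepsilon=F_0+\varepsilon F_1+\cdots$ be a holomorphic family in $\mathcal K_{m,N}(g_\varepsilon)$ near a point of $\Omega\setminus\Sigma$. Then $F_j\in\mathcal K(g_0)$ for $j<a$, and*
$$\{F_0,R_a\}\in\mathcal K(g_0).\tag{1}$$
*This element of $\mathcal K(g_0)$ is the same for all crossings. If $a=2$, then also*
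$$\{F_0,R_3\}+\{F_1,R_2\}\in\mathcal K(g_0).\tag{2}$$

*Proof.* The function $\hat F_\varepsilon=\sum_{i<N}(-t)^iD_\varepsilon^iF_\varepsilon/i!$ satisfies $(\partial_t+D_\varepsilon)\hat F_\varepsilon=0$. Its Taylor coefficients $\hat F_j$ continue along all paths in $\Omega\setminus\Sigma$. For $j<a$ they satisfy $(\partial_t+D_0)\hat F_j=0$. Hence $F_j\in\mathcal K(g_0)$, and these $\hat F_j$ are holomorphic over all of $\Omega$.

For $a\le i<2a$, the coefficient of $\varepsilon^i$ in the Hamiltonian is $-\frac12\gamma_i(\dot q,\dot q)$, where $\dot q=g_0^{-1}p$. So for $a\le j<2a$,
$$(\partial_t+D_0)\hat F_j=\tfrac12\sum_{i=a}^j\{\hat F_{j-i},\gamma_i(\dot q,\dot q)\}.$$
The right side is single-valued. Therefore the increment of $\hat F_j$ along a generator of $\pi_1(\Omega\setminus\Sigma)=\mathbb Z$ solves the homogeneous equation, and its value at $t=0$ lies in $\mathcal K(g_0)$.

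We can compute this increment by letting $t$ go from $0$ around $t_*$ and back. The flow of $g_0$ is symplectic and preserves $\hat F_{j-i}$. Hence the increment equals $\pi\sqrt{-1}\sum_i\{F_{j-i},R_i\}$. ∎

When computing residues we integrate by parts, since a time derivative has no residue.

### 2.3 Complex threads

A configuration of a thread in $\mathbb R^d$ is *regular* if the constraints are independent there. From now on $\mathcal U$ consists of regular configurations, and $g=\sum m_j\,dx_j\cdot dx_j$.

**Lemma 6.** *Let $n\ge4$ in model (i) and $n\ge5$ in models (ii), (iii). In each of the five models, the regular complex configurations at which $g$ is nondegenerate form a connected manifold.*

*Proof.* It is enough to show that the variety of rod vectors $r_j\in\mathbb C^d$, $r_j^2=l_j^2$, is irreducible. For open threads it is a product of irreducible quadrics.

Otherwise, let $Y$ be the product of the quadrics for $r_3,\dots,r_n$. The closing condition is $r_1+r_2=S$, where $S\colon Y\to\mathbb C^d$. Every component has dimension at least $\dim Y+d-2$. The fibre over a point of $Y$ has dimension at most $d-2$ if $S\ne0$, and at most $d-1$ if $S=0$.

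The map $S$ is a submersion unless $r_3,\dots,r_n$ are parallel. Parallel configurations with $S=0$ form a finite set in model (*i*), and a set of dimension at most $d-1$ in (*ii*), (*iii*). So $\{S=0\}$ has codimension at least two, and every component dominates $Y$.

The generic fibre is a $(d-2)$-dimensional complex sphere with squared radius
$$\big((l_1+l_2)^2-S^2\big)\big(S^2-(l_1-l_2)^2\big)/(4S^2).$$
It is irreducible if $d\ge3$. If $d=2$, it consists of two points, which are interchanged by a loop around a simple zero of $S^2-(l_1+l_2)^2$. Such zeros exist. Indeed, as a function of $r_3$, $S^2$ is a map of degree two with critical values $\big(l_3\pm\sqrt{(S+r_3)^2}\big)^2$, and these values change with $r_4,\dots,r_n$. ∎

By Lemmas 1 and 6, $\dim\mathcal K_{m,N}$ can be computed at any such complex configuration.

## 3 Non-integrability of planar threads

Let $J$ be the angular momentum about the fixed point, or about the centre of mass if no point is fixed. In the latter case, let $(P_1,P_2)$ be the total momentum and $L$ the angular momentum of the centre of mass. The *classical integrals* are

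- $H$ in model (*i*);
- $H,J$ in models (*ii*) and (*iv*);
- $H,J,P_1,P_2,L$ in models (*iii*) and (*v*).

**Theorem 1.** *Consider a free planar thread with $n\ge4$ in model (i), $n\ge5$ in (ii), (iii), or $n\ge3$ in (iv), (v). The masses and lengths are arbitrary. Then every polynomial integral on $T^*\mathcal U$ is a polynomial in the classical integrals with constant coefficients.*

**Corollary 1.** *Under the same assumptions:*

*(a) Every integral of the free thread that is analytic near a point of the zero section is functionally dependent on the classical integrals.*

*(b) With any potential and gyroscopic forces, the highest term of a polynomial integral is a polynomial in the classical integrals of the free thread. In model (i), every polynomial integral is a polynomial in the Hamiltonian.*

*(c) The thread is not integrable in either class.*

The bounds on $n$ are sharp. For smaller $n$ the shape has at most one degree of freedom, and the classical integrals make the free thread integrable.

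We use the coordinates $z=x^1+ix^2$, $w=x^1-ix^2$, in which $dx\cdot dx=dz\,dw$. In models (*iii*) and (*v*), the metric is the sum of the flat metric of the centre of mass and a reduced metric. Until Section 3.4 we consider only the reduced one.

### 3.1 Open threads: preliminary facts

An open thread with $k$ rods has angular coordinates $\theta_1,\dots,\theta_k$. For $k=1$ we write $\psi$ for the angle, and then $\mathcal K=\mathbb C[\psi,\dot\psi]$.

**Proposition 1.** *For an open thread with two rods, $\mathcal K=\mathbb C[H,J]$.*

*Proof.* Put $\varphi=\theta_1-\theta_2$. On the universal cover there is a cyclic coordinate $\alpha$ such that
$$H=\frac{p_\varphi^2}{2a(\varphi)}+\frac{J^2}{2I(\varphi)},\qquad I=I_0+I_1\cos\varphi,\quad I_0>I_1>0,$$
where $a>0$ is even and $2\pi$-periodic. By Lemma 1, elements of $\mathcal K$ extend to this cover.

Let $J=1$ and $1/(2I(0))<h<h_1=1/(2I(\pi))$. At energy $h$, the angle $\varphi$ oscillates with a period $T(h)$, during which $\alpha$ increases by $\Theta(h)=\oint dt/I$. As $h\to h_1$, the period grows like $|\log(h_1-h)|$. The difference $\Theta-T/I(\pi)$ tends to the integral of $1/I-1/I(\pi)$ along the separatrices, which is finite and negative. Thus $\Theta$ is not constant, and $\Theta/T$ is not rational in $h$.

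Suppose that $\mathcal K\ne\mathbb C[H,J]$. Applying $D$ repeatedly, we find a homogeneous $F\notin\mathbb C[H,J]$ with $DF=\Phi\in\mathbb C[H,J]$. In a fixed degree, such polynomials span a finite-dimensional space that is invariant under $\partial_\alpha$. So we may assume that $\partial_\alpha F=\lambda F+\Psi$ with $\Psi\in\mathbb C[H,J]$.

If $\lambda\ne0$, replace $F$ by $F+\Psi/\lambda$. Then $F=e^{\lambda\alpha}f(\varphi,p_\varphi,J)$, and $\lambda\Phi=\partial_\alpha\Phi=0$. So $F$ is an integral, and $e^{\lambda\Theta}\equiv1$. This is impossible.

If $\lambda=0$, then $F=\alpha\Psi+f(\varphi,p_\varphi,J)$. One oscillation gives $\Psi\Theta=\Phi T$, whence $\Psi=\Phi=0$. Thus $F=f$ is an integral. Each oscillation passes through $\varphi=0$ in both directions, so $f(0,p_\varphi,J)$ is even in $p_\varphi$. Hence $F$ agrees with a polynomial in $H,J$ at $\varphi=0$, and therefore everywhere. This is a contradiction. ∎

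Let $v$ be the $w$-coordinate of a moving end of an open thread, measured from the fixed point or the centre of mass. Then $v=\sum c_je^{-i\theta_j}$ with real $c_j\neq0$.

**Lemma 7.** *If $k\ge2$, then $\ddot v\not\equiv0$, and the functions $v,\dot v,H,J$ are independent.*

*Proof.* We have $\{v,J\}=-iv$ and $\{\dot v,J\}=-i\dot v$. So the Pfaffian of the Poisson brackets of the four functions is $i(\dot v^2-v\ddot v)$. If it vanished identically, $\log|v|$ would be affine along real geodesics. Then $|v|$ would be constant near its maximum, which is false for $k\ge2$. The same argument for $\operatorname{Re}v$ gives $\ddot v\not\equiv0$. ∎

### 3.2 Threads with rotational symmetry

**Proposition 2.** *We have $\mathcal K=\mathbb C[H,J]$ for open threads with $n\ge3$, and for models (ii), (iii) with $n\ge5$.*

We prove this for open threads by induction on $n$. Closed threads are covered by the same step.

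**The degeneration.** We cut the thread into a head and a tail, and renumber the vertices. In a closed thread, the head consists of three consecutive moving vertices $x_2,x_0,x_1$. For $j=1,2$, the vertex $x_j$ is joined to $x_0$ by a rod of length $a_j$, and to its other neighbour $x_j'$ by a rod of length $b_j$. In model (*ii*) we take $x_2'$ to be the fixed point. In an open thread, $x_0$ is a moving end, $x_2$ is absent, and we put $m_2=0$.

The tail is an open thread with $k=n-4$ or $k=n-2$ rods, so $k\ge1$. The point $x_1'$ is its moving end. Denote its metric, energy and angular momentum by $g',H',J'$.

If there is a fixed point, place it at the origin and put $z_c=0$. Otherwise, let $z_c$ be the $z$-coordinate of the centre of mass of the tail. In that case we fix the translations by requiring that the $z$-coordinate of the total centre of mass and the $w$-coordinate of the centre of mass of the tail vanish. On this slice the reduced metric equals $\sum m_j\,dz_j\,dw_j$, and the tail contributes $g'$.

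Put
$$w=w_0,\qquad \zeta_j=z_j-z_c,\qquad \zeta_j'=z_j'-z_c,\qquad Z=m_0z_0+m_1z_1+m_2z_2.$$
Then $z_c$ is a constant multiple of $Z$, and $\sum_{j=0}^2m_j\zeta_j=\beta Z$ with a constant $\beta\ge1$. For $j=1,2$ the constraints give
$$w_j=w-\frac{a_j^2}{\Delta_j},\qquad \zeta_j=\zeta_j'+\frac{b_j^2}{w_j-w_j'},\tag{3}$$
where
$$\Delta_j=z_0-z_j=\frac{\beta Z}{m_0}-e_j,\qquad e_j=\zeta_j+\frac{m_1\zeta_1+m_2\zeta_2}{m_0}.$$
The metric is
$$g=g'+dZ\,dw-\sum_{j=1,2}m_ja_j^2\,dz_j\,d(1/\Delta_j).\tag{4}$$

Now substitute $\beta Z/m_0=1/\varepsilon+u$, so that
$$1/\Delta_j=\varepsilon-\varepsilon^2(u-e_j)+\varepsilon^3(u-e_j)^2+O(\varepsilon^4).$$
Away from the hypersurfaces $w=w_j'$, the implicit function theorem solves (3) for small $\varepsilon$. The terms of orders $0$ and $1$ in $\zeta_j$ do not involve $u$. We obtain a family $g_\varepsilon$ with $a=2$ and
$$g_0=g'+\mu\,du\,dw,\qquad \mu=m_0/\beta.$$
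For $\varepsilon\ne0$ it is the metric of the thread in a complex chart. The wall is $\xi=w-v=0$, where $v=w_1'$. We take $\Omega$ away from $w=w_2'$, which is possible since $v\not\equiv w_2'$.

By Lemma 2, Proposition 1 and induction, $\mathcal K(g_0)$ is a polynomial ring in six generators $f_i$. They are $u,w,\dot u,\dot w$, together with $H',J'$ if $k\ge2$, or $\psi,\dot\psi$ if $k=1$. Let $\mathbb F$ be its field of fractions.

**The residues.** Along geodesics of $g_0$, both $u$ and $w$ are linear in time. So $\dot u$ times a time derivative has no residue, and we may replace $dz_j$ by $d\zeta_j$ in (4). It follows that
$$R_2=-\sum m_ja_j^2\operatorname{Res}\dot\zeta_j\dot e_j.$$
Here $\zeta_1=\zeta_1'+b_1^2/\xi$, and $\zeta_2$ is regular at the wall. Taking $\xi$ as the variable of integration, we get
$$\operatorname{Res}\frac{\dot\xi^2}{\xi^4}=\frac16\frac{d^3\dot\xi}{d\xi^3}=\frac{\ddot\xi^3}{2\eta^5}-\frac{2\ddot\xi\,\xi^{(3)}}{3\eta^4}+\frac{\xi^{(4)}}{6\eta^3}.$$
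All other terms of $R_2$ are $O(1/\eta)$. The coefficient of $\dot\zeta_1^2$ is $-m_1a_1^2(1+m_1/m_0)\ne0$. Hence
$$R_2=c_2\,\ddot v(t_*)^3\,\eta^{-5}+O(\eta^{-4}),\qquad c_2\ne0.\tag{5}$$

The function $R_2$ does not depend on $u,\dot u$. The rotation $\theta_j\mapsto\theta_j+\alpha$, $u\mapsto e^{i\alpha}u$, $w\mapsto e^{-i\alpha}w$ preserves $g_0$ and multiplies $R_2$ by $e^{2i\alpha}$. So $R_2$ is a constant multiple of $\{J_0,R_2\}$, where $J_0\in\mathcal K(g_0)$ generates this rotation.

The dependence of $R_3$ on $u,\dot u$ comes only from
$$-\sum m_ja_j^2\operatorname{Res}\dot\zeta_j\,\frac d{dt}(u^2-2ue_j).$$
Integrating the first term by parts, we find
$$R_3=2m_1a_1^2b_1^2\,\frac{\dot u^2}{\eta}-2uR_2+\dot uS_1+S_0,\tag{6}$$
where $S_0,S_1$ do not depend on $u,\dot u$.

**Lemma 8.** *(a) If $\sum A_i\{f_i,R_2\}=c'+c''/\eta$ with $A_i,c',c''\in\mathbb F$, then $c'=c''=0$.*

*(b) If $F$ and $\{F,R_2\}$ belong to $\mathcal K(g_0)$, then $F\in\mathbb C[H_0,w,\dot w]$.*

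*Proof.* Let first $k\ge2$. Use the generators $H_0,J_0,u,w,\dot u,\dot w$. The functions $H_0,w,\dot w$ commute with $R_2$. So the relation in (a) takes the form
$$A\,\partial_wR_2+B\,\partial_{\dot w}R_2+CR_2=c'+c''/\eta,\tag{7}$$
and we may assume that all five coefficients are polynomials in the generators. In case (b), $A,B,C$ are nonzero constant multiples of $F_{\dot u},F_u,F_{J_0}$. It therefore suffices to show that all five coefficients vanish.

Take as coordinates $t_*,\eta,u,\dot u$ and the state $\sigma$ of the tail at the time $t_*$. Then
$$\dot w=\dot v(\sigma)+\eta,\qquad w=v(\sigma)-t_*\dot w.$$
Both sides of (7) are rational in $t_*,\eta,u,\dot u$, so (7) holds for all their values. By Lemma 7, the six generators and $t_*$ are independent on $\eta=0$.

The variation $\delta w(t)=A+Bt$ gives
$$\delta t_*=-\frac{A+Bt_*}{\eta},\qquad \delta\sigma=\dot\sigma\,\delta t_*,\qquad \delta\eta=B+\frac{\ddot v\,(A+Bt_*)}{\eta}.$$
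By (5), the coefficient of $\eta^{-7}$ in (7) is $-5c_2\ddot v^4(A+Bt_*)$. It vanishes, so $A=B=0$. The coefficient of $\eta^{-5}$ then gives $C=0$, and that of $\eta^{-1}$ gives $c''=0$. Finally $c'=0$.

Now let $k=1$. Put $\kappa=-i\dot\psi$ and $\chi=\kappa v(t_*)/\dot w$. Then $\dot v=\kappa v$ and $\eta=\dot w(1-\chi)$. The residue $R_2$ is a rational function of $v(t_*),\kappa,\dot w$. It has degree $-2$ in $(v,\dot w)$ by rotation, and degree $1$ in $(\kappa,\dot w)$ by rescaling of time. Hence
$$R_2=\kappa^3\dot w^{-2}\rho(\chi),$$
where $\rho$ is rational. By (5), $\rho$ has a pole of order five at $\chi=1$.

The crossing condition $w+t_*\dot w=v(t_*)$ gives $\log\chi-\chi=\Lambda_1+\text{const}$. Here we put
$$\Lambda_1=\log(\kappa/\dot w)-i(\psi-\dot\psi w/\dot w),\qquad \Lambda_2=\log(\kappa^3/\dot w^2).$$
In particular, $\chi$ is transcendental over $\mathbb F$. For $\delta=\sum A_i\{f_i,\cdot\}$ we have $\delta\Lambda_1,\delta\Lambda_2\in\mathbb F$ and
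$$\delta R_2=\kappa^3\dot w^{-2}\Big(\frac{\chi\rho'(\chi)}{1-\chi}\,\delta\Lambda_1+\rho(\chi)\,\delta\Lambda_2\Big).$$
The functions $\chi\rho'/(1-\chi)$, $\rho$, $1/(1-\chi)$, $1$ have poles of orders $7,5,1,0$ at $\chi=1$. So the relation in (a) forces $\delta\Lambda_1=\delta\Lambda_2=c'=c''=0$.

In case (b), $F$ thus commutes with $\Lambda_1$, $\Lambda_2$ and their bracket, which is a nonzero multiple of $1/\kappa$. So it commutes with $\dot\psi$, $\dot w$ and $\psi-\dot\psi w/\dot w$. The first two conditions say that $F$ does not depend on $\psi,u$. The third then says that $F$ is a function of $H_0,w,\dot w$. Setting $\dot\psi=0$, we see that $F\in\mathbb C[H_0,w,\dot w^{\pm1}]$. Negative powers cannot occur, because $H_0$ and $w$ are independent on $\dot w=0$. ∎

*Proof of Proposition 2.* Fix $m,N$ and take a family $F_\varepsilon$ from Lemma 4. By (1) and Lemma 8(b), $F_0=\Phi(H_0,w,\dot w)$. We claim that $\Phi_w=0$.

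By (6), $\{\dot w,R_3\}$ is a constant multiple of $R_2$, while $\{w,R_3\}$ is a nonzero constant multiple of $\partial_{\dot u}R_3$. If $\Phi_w\ne0$, relation (2) therefore gives
$$4m_1a_1^2b_1^2\,\dot u/\eta+S_1=c'+\sum A_i\{f_i,R_2\},\qquad c',A_i\in\mathbb F.$$
The functions $\eta$, $S_1$ and $\{f_i,R_2\}$ do not depend on $\dot u$. Differentiating in $\dot u$, we obtain a relation as in Lemma 8(a) with $c''\neq0$. This is a contradiction.

Thus $F_0\in\mathbb C[H_0,\dot w]$, and Lemma 4 gives $\dim\mathcal K_{m,N}\le\lfloor m/2\rfloor+1$. The monomials in $H,J$ of degree $m$ in the momenta already span a space of this dimension. ∎

### 3.3 A thread with fixed endpoints

**Proposition 3.** *In model (i) with $n\ge4$, $\mathcal K=\mathbb C[H]$.*

*Proof.* We return to the original numbering. In the coordinates $(z,w)$, let $x_0=(0,0)$, $x_n=(l,l)$ and $x_1=(l_1/s,\,l_1s)$, where $s=e^{-i\theta}$. The tail $x_3,\dots,x_n$ is a pendulum with $k=n-3$ rods, and $w_3=l+v$. The vertex $x_2$ satisfies
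$$z_2=z_3-\frac{l_3^2}{w_3-w_2},\qquad w_2=l_1s-\frac{l_2^2s}{l_1-sz_2}.$$
For small $s$ and $w_3\ne0$, there is a holomorphic solution with $z_2\to\zeta=z_3-l_3^2/w_3$ as $s\to0$. Its leading term is $w_2\approx(l_1^2-l_2^2)s/l_1$ if $l_1\ne l_2$, and $w_2\approx-s^2\zeta$ if $l_1=l_2$.

Replace $s$ by $\varepsilon s$. The metric $m_1l_1^2d\theta^2+g'+m_2\,dz_2\,dw_2$ becomes a family with $g_0=m_1l_1^2d\theta^2+g'$ and wall $w_3=0$. We have $a=1$ in the first case and $a=2$ in the second.

Put $\omega=\dot\theta$. Up to a nonzero factor, $R=R_a$ equals $-\operatorname{Res}\zeta\ddot s$ if $a=1$, and
$$\operatorname{Res}\Big(s^2\dot\zeta^2-\tfrac12\zeta^2\,\frac{d^2(s^2)}{dt^2}\Big)$$
if $a=2$. In both cases
$$R=e^{-ia(\theta+\omega t_*)}Q(\sigma,\omega),\tag{8}$$
where $\sigma$ is the state of the tail at the crossing and $Q$ is a polynomial in $\omega$. Its leading term is a nonzero multiple of $\omega^2/\eta$ if $a=1$. If $a=2$, it is a nonzero multiple of $(\frac16-\frac12)\omega^3/\eta^2$.

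Let $F=F_0$ come from Lemma 4. Elements of $\mathcal K(g_0)$ are polynomials in $\theta$, whereas $\{F,R\}$ is $e^{-ia\theta}$ times a polynomial in $\theta$. So (1) gives $\{F,R\}=0$.

Let $k\ge2$. By Lemma 7 and a complex rotation of the tail, we can choose the crossing so that $H',J',\eta$ are independent functions of $\sigma$ on the wall $v=-l$. By Propositions 1 and 2, $F$ is a polynomial in $\theta,\omega,H_0,J'$. The infinitesimal rotation $\partial_\alpha$ of the tail changes $t_*$ by $-il/\eta$. Hence $\{F,\log R\}=0$ reads
$$-iaA+B(-iat_*+\partial_\omega\log Q)+C(-al\omega/\eta+\partial_\alpha\log Q)=0,$$
where $A,B,C$ are nonzero constant multiples of $F_\omega,F_\theta,F_{J'}$.

In the coordinates $\sigma,t_*,\theta,\omega$, the variable $t_*$ occurs only where it is written. So $B=0$. If $C\ne0$, the last bracket is a rational function of $\theta,\omega,H',J'$. Since $\partial_\alpha\log Q$ is bounded as $\omega\to\infty$, the quotient $l/\eta$ would then be a function of $H',J'$. This is false. Thus $C=0$, then $A=0$, and $F\in\mathbb C[H_0]$.

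Let $k=1$. Since $l\ne0$, there are walls $\psi=\psi_*+2\pi j$, $j\in\mathbb Z$. Continuing $F_\varepsilon$ from one wall to the next, we see that the polynomial $F(\theta,\omega,\psi,\dot\psi)$ commutes with (8) for every $t_*=(\psi_*+2\pi j-\psi)/\dot\psi$. The ratio of two such residues shows that $F$ commutes with $\varrho=\omega/\dot\psi$.

Write $2H_0=I_1\omega^2+I_2\dot\psi^2$. Then $F$ also commutes with
$$\{\log R,\varrho\}=-ia\,(1/I_1+\varrho^2/I_2)/\dot\psi.$$
Hence it commutes with $\dot\psi$, $\omega$ and $\theta-\varrho\psi$. So $F$ depends only on $\omega,\dot\psi$, and $F_\omega/I_1=\varrho F_{\dot\psi}/I_2$. Again $F\in\mathbb C[H_0]$.

By Lemma 4, $\dim\mathcal K_{m,N}$ is at most $1$ for even $m$ and is $0$ for odd $m$. ∎

### 3.4 Proofs of Theorem 1 and Corollary 1

The homogeneous parts of a polynomial integral of a free thread are integrals. So Propositions 2 and 3 prove Theorem 1 for models (*i*), (*ii*) and (*iv*).

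In models (*iii*) and (*v*), Lemma 2 gives $\mathcal K=\mathbb C[x_c,\dot x_c]\otimes\mathbb C[H_{\rm red},J]$, where $x_c$ is the centre of mass. The operator $D$ acts only on the first factor. Its kernel there is $\mathbb C[P_1,P_2,L]$, the algebra of Killing tensors of the plane [12]. This proves Theorem 1.

For part (a) of the corollary, apply Theorem 1 to each term of the Taylor series in $p$. For (b), note that the highest term is a Killing tensor. In model (*i*), we can subtract a multiple of a power of the Hamiltonian and repeat.

For (c), Lemma 3 would give $\nu$ independent commuting polynomials in the classical integrals. But there are fewer than $\nu$ classical integrals, except when $\nu=5$ in models (*iii*) and (*v*). In that case the five classical integrals would have to commute, whereas $\{P_1,L\}\ne0$. ∎

## 4 Spatial threads

**Theorem 2.** *Consider a thread in $\mathbb R^d$, $d\ge3$, with $n\ge6$ in models (i)–(iii) or $n\ge4$ in (iv), (v). For all masses and lengths, it is not integrable in either class.*

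*Proof.* Write $x=(z,w,y)$ with $y\in\mathbb C^{d-2}$, so that $dx\cdot dx=dz\,dw+dy\cdot dy$. Cut the thread as in Section 3.2, but do not remove the centre of mass. Thus $z_c=0$ and $\beta=1$. In model (*i*), take $x_2'$ to be one of the fixed ends. The tail has $k\ge2$ rods.

In (3), $a_j^2$ is replaced by $a_j^2-(y_0-y_j)^2$, and $b_j^2$ by $b_j^2-(y_j-y_j')^2$. The same substitution for $Z$ now gives $a=1$ and
$$g_0=g'+m_0\,du\,dw+\sum_{j=0}^2m_j\,dy_j\cdot dy_j,\qquad \gamma_1=\sum_{j=1,2}m_j\,dz_j\,d\big[(y_0-y_j)^2\big].$$
On the wall $\xi=w-v=0$, integration by parts yields
$$R_1=\frac{\Gamma(t_*)}{\dot\xi(t_*)},\qquad \Gamma=-2m_1(\dot y_0-\dot y_1)^2\big(b_1^2-(y_1-y_1')^2\big).$$

**An inflection point.** We find a state with $w\ne w_2'$ at which
$$\xi=\dot\xi=\ddot\xi=0,\qquad \xi^{(3)}\ne0,\qquad \{\xi,\dot\xi\}\ne0,\qquad \Gamma\ne0.\tag{9}$$
Number the rod vectors $r_i$ of the tail starting from the end $x_1'$, whose mass is $m'$. The multipliers $\lambda_i$ of the constraints satisfy
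$$m'\ddot x_1'=-\lambda_1r_1,\qquad \sum_jG_{ij}\lambda_j=\dot r_i^2,\qquad G_{ij}=B_{ij}\,r_i\cdot r_j.$$
Here $G$ is the Gram matrix of the gradients of the constraints. The matrix $B$ is constant and tridiagonal, with $B_{ii}>0$ and $B_{i,i+1}<0$.

Place the tail as a real staircase in a plane $y=\text{const}$, with consecutive rods perpendicular and $v\ne w_2'$. Let only $r_2$ rotate, in this plane. Then $G$ is diagonal, $\lambda_2>0$, and the other multipliers vanish. Differentiating the equation with $i=1$, we get
$$G_{11}\dot\lambda_1=-B_{12}(r_1\cdot\dot r_2)\lambda_2\ne0.$$
The $w$-component $w(r_1)$ is nonzero. So $\ddot v=0$ and $v^{(3)}\ne0$.

The bracket $\{v,\dot v\}$ is the square of the gradient of $v$ on the configuration space of the tail. The ambient gradient of $v$ has square zero, so this bracket equals minus the square of its normal component:
$$\{v,\dot v\}=-w(r_1)^2/(m'^2G_{11})\ne0.$$
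Since $\{w,\dot w\}=0$, we have $\{\xi,\dot\xi\}=\{v,\dot v\}$. Choosing $w=v$, $\dot w=\dot v$ and generic $y_j,\dot y_j$, we obtain (9).

**Three crossings.** Near this state, the Weierstrass preparation theorem writes $\xi(t)$ as a unit times $\tau^3+\alpha\tau+\beta$, where $\tau=t-t_0$. Here $t_0,\alpha,\beta$ now denote holomorphic functions of the initial state that vanish at (9). At that point $d\xi=c\,d\beta$ and $d\dot\xi=c\,d\alpha+c'd\beta$ with $c\ne0$. Hence $\{\alpha,\beta\}\ne0$.

The three roots $\tau_i$ give three residues
$$R^i=h(\tau_i,\cdot)\,\rho_i,\qquad \rho_i=1/(3\tau_i^2+\alpha),$$
where $h$ is holomorphic and takes a value $h_0\ne0$ at (9). Put $T_1=R^1-R^3$ and $T_2=R^2-R^3$. By Lemma 5, $\{F_0,R^i\}$ does not depend on $i$. So every $F_0$ commutes with $T_1$ and $T_2$.

We claim that $\{T_1,T_2\}\not\equiv0$. Include $\alpha,\beta$ in a coordinate system centred at (9). Consider the curve $\alpha=\delta^2\alpha_0$, $\beta=\delta^3\beta_0$, on which the other coordinates vanish. The derivatives of $R^i$ in $\alpha$, in $\beta$ and in the other coordinates are $O(\delta^{-4})$, $O(\delta^{-5})$ and $O(\delta^{-2})$. Therefore
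$$\{T_1,T_2\}=h_0^2\,\{\alpha,\beta\}\,\frac{\partial(\rho_1-\rho_3,\rho_2-\rho_3)}{\partial(\alpha,\beta)}(\alpha_0,\beta_0)\,\delta^{-9}+O(\delta^{-8}).$$
The $\rho_i$ have sum zero and are homogeneous of degree $-2$ in the roots. The ratio $\rho_1/\rho_2=-(\tau_2-\tau_3)/(\tau_1-\tau_3)$ is not constant. So the Jacobian is nonzero for generic $\alpha_0,\beta_0$, which proves the claim.

**Passage to the limit.** Suppose that the thread is integrable. By Lemmas 3(a), 1 and 6, each $g_\varepsilon$ with small $\varepsilon\ne0$ has a complete space $\mathcal A(\varepsilon)$. We obtain all these spaces by continuation of one space, so $\dim\mathcal A_m(\varepsilon)$ does not depend on $\varepsilon$.

Use the bases from Lemma 4, the compactness of Grassmannians and a diagonal argument. They give a sequence $\varepsilon\to0$ along which each $\mathcal A_m(\varepsilon)$ converges to a space of the same dimension consisting of limits $F_0$. These limit spaces form a complete space for $g_0$. By Lemma 3(b), it contains $\nu$ independent commuting functions.

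At a generic point, their Hamiltonian fields span a Lagrangian subspace. Since they commute with $T_1$ and $T_2$, the fields of $T_1$ and $T_2$ lie in this subspace. Hence $\{T_1,T_2\}\equiv0$, a contradiction. ∎

## 5 Conclusion and final remarks

A free planar thread is integrable, in polynomials or in analytic functions on its phase space, exactly when its shape has at most one degree of freedom. The answer does not depend on the masses, the lengths or the topology of the configuration space. This settles the question about models (*iv*) and (*v*) raised in [1]. Theorem 2 answers the question about spatial threads for all but the shortest ones.

Some problems remain. In the presence of a potential, we consider only integrals polynomial in the momenta. For analytic integrals that are not polynomial, the topological results of [1] are therefore not superseded. In space we do not determine the whole algebra of integrals, and we do not claim that the bounds on $n$ are sharp. Finally, the argument takes place in the complex domain, so it gives no information on the topological entropy of the real motion.
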